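\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,array}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\mathbb K}
\newcommand{\rt}[1]{\langle #1\rangle}

\title[The optimal quadratic bound for automorphism groups]{The Optimal Quadratic Bound for Automorphism Groups of Curves of Positive $p$-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

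\begin{document}
\begin{abstract}
Tafazolian proved that a curve of genus $g\ge2$ and positive $p$-rank in odd
characteristic has fewer than $900g^2$ automorphisms. We show that the best
constant is $216/7$, and that it is attained only by the Fricke--Macbeath
curve in characteristic $7$. More precisely, in every characteristic $p>0$
and every genus $g\ge2$, a curve with at least $\frac{56}3g^2$ automorphisms
is supersingular, with three exceptions: this curve, the Klein quartic, and a
curve of genus $129$ in characteristic $3$. The main step uses congruences
for Swan conductors to show that the wild ramification has the numerical type
of a Hermitian, Suzuki or Ree curve. The argument depends on the
classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a nonsingular projective curve of genus $g\ge2$ and
$p$-rank $\gamma(X)$ over an algebraically closed field $\kk$ of
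characteristic $p>0$. It is \emph{supersingular} if all Newton slopes of its
Jacobian equal $1/2$. A supersingular curve has $\gamma(X)=0$.

In characteristic zero the Hurwitz bound gives $|\Aut(X)|\le\frac{56}3g^2$,
with equality for the Klein quartic. In characteristic $p$ the order can grow
like $g^4$, but the largest groups act on curves of $p$-rank zero
\cite[Chapter~11]{HKT}. Nakajima \cite{Nak} obtained the bound $84g(g-1)$ for
ordinary curves. For $p$ odd and $\gamma(X)>0$, the bound $900g^2$ is due to
Giulietti--Korchm\'aros \cite{GK19} in even genus. Tafazolian \cite{Taf},
building on Montanucci \cite{Mon}, proved it in every genus and left the best
constant undetermined. A version with constant $500$ is quoted in \cite{Kaz}.
Smaller exponents have been obtained for ordinary curves by
Korchm\'aros--Timpanella \cite{KT}, and for soluble groups in odd
characteristic by Kazemifard \cite{Kaz}.

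We determine the best constant. We also allow $p=2$ and weaken the hypothesis
on the $p$-rank.

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ be a curve of genus $g\ge2$ in characteristic $p>0$ that is not
supersingular. Then
\[
 |\Aut(X)|<\tfrac{56}{3}\,g^2
\]
unless $X$ is one of the following curves.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Klein quartic, with $p\equiv1,2,4\pmod7$. Here $g=3$ and
$|\Aut(X)|=168$.
\item The maximal unramified elementary abelian $2$-cover of the Hermitian
quartic, with $p=3$. Here $g=129$ and $|\Aut(X)|=387072$.
\item The curve with function field
$\kk\bigl(x,\sqrt{(x-i)^4-(x-i)}:i\in\FF_7\bigr)$, with $p=7$. Here $g=7$ and
$|\Aut(X)|=1512$.
\end{enumerate}
These three curves have positive $p$-rank. Consequently, if $\gamma(X)>0$,
then
\[
 |\Aut(X)|\le\tfrac{216}{7}\,g^2,
\]
with equality exactly in case \textup{(iii)}.
\end{theorem}

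The three ratios $|\Aut(X)|/g^2$ are about $18.67$, $23.26$ and $30.86$. For
non-supersingular curves the exponent $2$ is also optimal, in every
characteristic (Remark~\ref{rem:exponent}); we do not assert this for the
smaller class $\gamma(X)>0$. Curve (iii) is the reduction of the
Fricke--Macbeath curve \cite{Mac}. Curve (ii), with its automorphism group
and Newton polygon, appears in \cite{Kaz}. The point of the theorem is that
the list is complete.

From \cite{Taf} we take the integer $\ell$ of Section~\ref{sec:prelim} and
the use of Hasse--Arf to identify the second ramification group with the
Frattini subgroup. We then determine the whole ramification filtration before
considering any simple group (Theorem~\ref{thm:local}). This makes the
group-theoretic part short. Section~\ref{sec:KG} treats the curves that are
$p$-group covers of the line with one totally ramified branch point. For $p$
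odd and groups of order above $24g(g-1)$ without a fixed point, these were
classified in \cite{TafZ}, following work in characteristic two in
\cite{GK10}. Our layer-by-layer comparison of covers has the same plan as the
rigidity lemmas of \cite{TafZ}. The classification of finite simple groups is
used in Section~\ref{sec:simple}.

The proof is arranged as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.54\textwidth}l}
\toprule
Stage&Outcome&Location\\ \midrule
Two short orbits&Curve (iii), a supersingular curve, or the numerical conditions $(*)$.&Section~\ref{sec:two}\\
Local ramification&The conditions $(*)$ force Hermitian, Suzuki or Ree type.&Section~\ref{sec:local}\\
Simple quotient&These types lead only to curve (ii).&Section~\ref{sec:simple}\\
Katz--Gabber pairs&The curves set aside are supersingular.&Section~\ref{sec:KG}\\
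\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ramification}
For the facts recalled here see \cite[Chapters~IV--VI]{Ser}. Let
$G\le\Aut(X)$, and let $P$ be a wild point, with stabilizer
$B=G_P=S\rtimes C_h$. Here $S$ is a $p$-group of order $s>1$ and $C_h$ is
cyclic of order $h$ prime to $p$. Let
\[
 S=S_1>S_2>\dots>S_{w+1}=1
\]
be the \emph{distinct} groups among the lower ramification groups
$S_P^{(i)}$. The $j$th \emph{layer} $S_j/S_{j+1}$ has order $q_j$, lower
break $i_j$, and upper break $\beta_j$ with respect to $S$. Put $s_0=1$ and
$s_j=q_1\cdots q_j$.

The $i_j$ are prime to $p$. The $j$th layer is central in $S/S_{j+1}$. It
embeds in $\kk$ so that a generator of $C_h$ acts as $\zeta^{i_j}$, where
$\zeta$ is a primitive $h$th root of unity. In particular
$h\mid i_j(q_j-1)$. The Swan conductor of the regular representation of $S$ is
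\begin{equation}\label{eq:D}
 D=\sum_{i\ge1}(|S_P^{(i)}|-1)=\sum_j i_j(|S_j|-|S_{j+1}|)
  =\sum_j\beta_j(s_j-s_{j-1}).
\end{equation}
Thus $h\mid D$, $p\nmid D$, and $D-s+1$ is even and nonnegative.

For a power $m$ of $p$, write $\rt m$ for the least power of $p$ whose square
is at least $m$.

\begin{lemma}\label{lem:HA}
The number $s_{j-1}\beta_j$ is an integer divisible by $\rt{s_{j-1}}$. If
$\beta_w<2$, then $S_2=S'=\Phi(S)$.
\end{lemma}
\begin{proof}
Let $\rho$ be an irreducible character of $S/S_{j+1}$ that is nontrivial on
the $j$th layer. Its Swan conductor $\rho(1)\beta_j$ is an integer. Since the
layer is central, $\rho(1)^2\mid s_{j-1}$. This gives the first assertion.
The second is from \cite{Taf}: the upper breaks of $S/S'$ are integers, so
$S_2\le S'$, while $S/S_2$ is elementary abelian.
\end{proof}

\subsection{Artin--Schreier polynomials}
A polynomial is \emph{reduced} if all its exponents are prime to $p$. Every
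polynomial has a unique reduction modulo the polynomials $F^p-F$. Elementary
abelian $p$-extensions of $\kk((1/x))$, and likewise such \'etale covers of
the affine line, correspond to finite $\FF_p$-spaces of reduced polynomials.
The break of a character is the degree of its polynomial. The upper break of
a character of order $p^2$ is at least $p$ times that of its $p$th power.

Suppose $i_1=1$ and put $q=q_1$. By \cite{Katz}, the fixed field of $S_2$ in
the completion at $P$ can be written $\kk((1/x))$, with $S/S_2$ acting on $x$
by translations and $C_h$ by multiplications. Over this field the upper
breaks of $S_2$ are $1+R_j$, where
\[
 R_j=q(\beta_j-1)\qquad(j\ge2).
\]
We have $i_2=1+R_2$, and $q\mid R_2^2$ by Lemma~\ref{lem:HA}.

\begin{lemma}\label{lem:poly}
Let $f$ be reduced of degree less than $q$, and let $x^m$ occur in $f$.
Suppose $m=m'+p^e$, where $p\nmid m'\binom m{p^e}$ and $p^e\deg f\le qm'$.
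Then $x^{m'}$ occurs in the reduction of $f(x+\alpha)-f(x)$ for some
$\alpha\in\FF_q$.
\end{lemma}
\begin{proof}
Write $f=\sum c_Mx^M$. The coefficient in question is
\[
 \sum_{m'p^j<M}\Bigl(c_M\tbinom M{m'p^j}\alpha^{M-m'p^j}\Bigr)^{1/p^j},
\]
a linear combination of characters of $\FF_q^\times$. The pair $(M,j)$
contributes to the character $\alpha^{p^e}$ when
$M-m'p^j\equiv p^{e+j}\pmod{q-1}$. Both sides lie between $1$ and $q-1$, so
$M=mp^j$, and $j=0$ because $f$ is reduced. This character therefore has
coefficient $c_m\binom m{p^e}\ne0$.
\end{proof}

Write $m$ as a sum of as few powers of $p$ as possible, in nondecreasing
order. The number of terms is the \emph{digit sum} of $m$. If it is at least
$3$, the lemma applies with $p^e$ the second term.

\subsection{Global formulas}
Put $y=g(X/S)$. Hurwitz for $S$ reads
\begin{equation}\label{eq:S}
 2g=D-s+1+2sy+\sum_{P'\ne P}d_{P'}(S),
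\end{equation}
where $d_{P'}$ is the different exponent. Each short $S$-orbit other than
$\{P\}$ contributes at least $2s(1-1/p)\ge s$. We call $(X,S)$ a
\emph{Katz--Gabber pair} if $y=0$ and there is no such orbit. In that case
$\gamma(X)=0$ by Deuring--Shafarevich. In every other case $s\le2g$.

Put $\mu=|G|/(2g-2)$ and $\Delta=G(P)$. Hurwitz for $G$ reads
\begin{equation}\label{eq:G}
 \frac1\mu=\frac{D-1}{sh}-1+\varepsilon,
\end{equation}
where $\varepsilon$ is $2g(X/G)$ plus the sum of $d_{P'}(G)/|G_{P'}|$ over
the other short orbits.

Suppose $\varepsilon<1$. Then $X/G$ is rational and $\varepsilon=1-1/t$.
Either $t=1$, or there is exactly one other short orbit, which is tame with
stabilizer order $t$. Write $D=ah$ and $\ell=at-s$. Then $\ell\ge1$,
$p\nmid\ell$, and
\begin{equation}\label{eq:lambda}
 \lambda:=\frac{\mu}{sh}=\frac{|\Delta|}{2g-2}=\frac t{\ell h-t}
 =\frac{s+\ell}{\ell(D-1)-s}.
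\end{equation}

From now on $G=\Aut(X)$ and $|G|\ge\frac{56}3g^2$. Hence
\begin{equation}\label{eq:large}
 \mu>\tfrac{28}3(g+1),\qquad |G|<\tfrac3{14}\mu^2.
\end{equation}
Orders, element orders, characters and multipliers of simple groups are taken
from \cite{Atlas}.

\section{Reduction to two short orbits}\label{sec:two}
In Sections~\ref{sec:two}--\ref{sec:simple} we assume that $\mu>42$ and that
no wild point gives a Katz--Gabber pair.

By the tame Hurwitz bound there is a wild point. If all wild points had
$D=1$, their stabilizers would have order $p=2$, and \eqref{eq:G} would give
$\mu\le3$. Choose $P$ with $D\ge2$. If $\varepsilon\ge1$, then
$\mu\le sD/(D-1)\le2s\le4g$, contrary to \eqref{eq:large}. So
\eqref{eq:lambda} applies.

\begin{lemma}\label{lem:lambda}
Either $\lambda>2$, or $h=6$ and $\lambda>14/9$, or $h=10$ and
$\lambda>28/15$.
\end{lemma}
\begin{proof}
Assume $\lambda\le2$. Then $sh>14g/3$ and $|\Delta|<4g<sh$.

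If $y\ge1$, then $g\ge sy$, so $h\lambda>28y/3$ and $h>14y/3$. The group
$C_h$ fixes a point of $X/S$. Hence $h\le4y+2$ if $y\ge2$
\cite[Theorem~11.60]{HKT}, and $h\in\{1,2,3,4,6\}$ if $y=1$. Thus
$(y,h)=(1,6)$ or $(2,10)$, and the stated bounds follow.

Suppose $y=0$. By \eqref{eq:S}, the cover $X\to X/S$ has fewer than $h$
branch points besides the image of $P$. So it has exactly one, the second
fixed point of $C_h$. Let $P'$ lie above it, and put $W=S_{P'}$ and
$m=s/|W|$. Since $|B_{P'}|=|W|h$, we have $d_{P'}(S)\ge|W|-1+h$. Hence
$2g\ge m(|W|-1+h)$. The only $B$-orbits of length less than $sh$ are $\{P\}$
and $S(P')$, so $|\Delta|\le m+1$. Therefore $|G|\le2m^2|W|h\le8g^2$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:list}
Either
\begin{equation*}\tag{$*$}
 i_1=1,\quad t\mid s+1,\quad tD=h(s+1),\quad \tfrac23h\le t<h,\quad
 \text{and $t=4$ if $t=\tfrac23h$},
\end{equation*}
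or $(s,D,h,t)$ is one of $(5,4,4,7)$, $(9,8,8,11)$, $(5,8,8,6)$, $(7,6,6,9)$.
\end{proposition}
\begin{proof}
Let $\ell\ge2$. From $\lambda>14/9$ we get $28D<23s+46$. If $D\ge s+1$, then
$(s,D)=(2,3)$ or $(3,4)$, and $\mu\le20$. Hence $D=s-1$, $s\le13$, and
\[
 \mu=\frac{s(s-1)(s+\ell)}{a(\ell(s-2)-s)}.
\]
This is at most $42$ if $s\le4$, or if $s=5$ and $\ell\ge3$. If $s\ge7$ and
$\ell\ge3$, then $\lambda\le5/4$. So $\ell=2$ and $s\ge5$ is odd. For $s=11$
we have $\lambda=13/7$ and $h=10$. For $s=13$ we have $\lambda=5/3$ and
$h\in\{4,12\}$. Both contradict Lemma~\ref{lem:lambda}. For $s=7$ and $a=3$
we have $\mu=42$. This leaves the three listed quadruples with $D=s-1$.

Let $\ell=1$. Then $\lambda=t/(h-t)$, so $\lambda>2$ or $(h,t)=(6,4)$. Thus
$(*)$ holds if $i_1=1$. If $i_1\ge2$, the inequalities
$\max\{s+3,i_1(s-1)\}\le D\le\frac32(s+1)$ and $p\nmid i_1D$ leave
$(s,D)=(5,8)$ and $(7,12)$. In the second case $h=6$ and $\mu=84$, while
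$g\ge9$ by \eqref{eq:S}. This contradicts \eqref{eq:large}. In the first case
$g\ge6$ and $\mu=15h$, so \eqref{eq:large} forces $h=8$.
\end{proof}

Let $H$ be the normal closure of $S$ in $G$, and put $d=[G:H]$. The cover
$X/H\to X/G$ is tame with at most two branch points, so it is cyclic and
totally ramified. Thus $d\mid\gcd(h,t)$, and $H$ is transitive on both short
orbits, with stabilizers $S\rtimes C_{h/d}$ and $C_{t/d}$. Moreover $G=HB$,
so $H$ is generated by its own conjugates of $S$. If $S=[S,C_{h/d}]$, then
$H$ is perfect. This condition holds for the four quadruples above.

\begin{proposition}[The four small cases]\label{prop:small}
If $(*)$ fails, then either $X$ is supersingular, or $X$ is curve
\textup{(iii)} and $|G|=1512$.
\end{proposition}
\begin{proof}
Let $T=H/N$ be a simple quotient. It is nonabelian, and $S\not\le N$.

\emph{The cases $(5,4,4,7)$ and $(9,8,8,11)$.} Here $G=H$. The group $B$
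embeds in $T$, since $S$ is its only minimal normal subgroup. If the prime
$t$ did not divide $|T|$, Hurwitz would give
$2g(X/N)-2=[T:B](s-2-sh)<-2$. Hence $sht$ divides $|T|$.

In the second case $792$ divides $|T|<5377$, which is impossible. In the
first, $140$ divides $|T|$ and $|G|<4200$, so $G=A_7$ and $g=10$. An
involution fixes $126\cdot5/105=6$ points and has trace $-4$ on $H^1(X)$. By
the character table, $H^1(X)$ is the sum of the two irreducible
representations of degree $10$. Their character field is
$\mathbb Q(\sqrt{-7})$. The part of slope less than $1/2$ in crystalline
cohomology has dimension at most $10$ and a $\mathbb Q_5$-valued character.
Since $\sqrt{-7}\notin\mathbb Q_5$, it vanishes, and $X$ is supersingular.

In the other two cases let $f$ be the number of fixed points of $S$. The group
$N_G(S)$ permutes them transitively, so it has order $fsh$.

\emph{The case $(5,8,8,6)$.} Here $g=2+5y+6(f-1)\le11$, and $y\ne1$ because
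$h=8$. So $f=2$, $g=8$ and $|G|=1680$. Then $H$ has $21$ Sylow $5$-subgroups
and $T=A_5$ has $6$. This is impossible, since $6\nmid21$.

\emph{The case $(7,6,6,9)$.} Here $g=7y+6(f-1)\le12$, so
$|G|\in\{1260,1512,2772\}$. The existence of $T$ forces $|G|=1512$, $g=7$ and
$f=1$. There are $36$ Sylow $7$-subgroups, which excludes $T=\PSL_2(7)$. So
$T=\PSL_2(8)$, and $H=T$ because the Schur multiplier is trivial.

An involution fixes $36\cdot7/63=4$ points. For a Sylow subgroup
$E\cong C_2^3$, the quotient $X/E$ is therefore rational, with seven branch
points. An element of order $7$ normalizing $E$ acts on $X/E$ as a
translation, so we may take the branch set to be $\FF_7$. By Kummer theory
$X$ is determined by a binary cyclic code of length $7$ and dimension $3$.
There are two such codes, interchanged by $x\mapsto-x$. One is spanned by the
translates of $\{0,1,2,4\}$, the zero set of $x^4-x$.
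\end{proof}

\section{The ramification filtration}\label{sec:local}
Assume $(*)$. Then $w\ge2$, since $D>s-1$. Put $q=q_1$, and define integers
$b$, $\tau$, $R$ by
\[
 bh=q-1,\qquad bt=\tau=q+1-R.
\]
Then $b\mid R-2$, $b(t+h)=2q-R$, and $3\le R\le(q+5)/3$.

\begin{theorem}[The three local types]\label{thm:local}
Under $(*)$ one has $S_2=\Phi(S)$, and one of the following holds.
\[
\begin{array}{lccccl}
\toprule
\text{type}&q&R&s&b&\text{upper breaks}\\ \midrule
\text{Hermitian}&r^2\ge9&r&r^3&b\mid\gcd(3,r+1)&1,\ 1+1/r\\
\text{Suzuki}&2^{2e+1}\ge8&\sqrt{2q}&q^2&1&1,\ 1+R/q\\
\text{Ree}&3^{2e+1}\ge27&\sqrt{3q}&q^3&1&1,\ 1+R/q,\ 1+(R+1)/q\\
\bottomrule
\end{array}
\]
In the last two types every layer has order $q$.
\end{theorem}

\subsection{Congruences}
Put $k_j=s_j/q$ and
\[
 E_j=(q-1)(s_j+1)-\tau\sum_{l\le j}\beta_l(s_l-s_{l-1}),\qquad
 \delta_j=q(R-2)-\tau R_j.
\]
Then
\begin{equation}\label{eq:E}
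 E_1=(q-1)R,\qquad E_j-E_{j-1}=(k_j-k_{j-1})\delta_j,\qquad E_w=0.
\end{equation}
The $\delta_j$ decrease strictly, so $E_j>0$ for $j<w$. Applying
Lemma~\ref{lem:HA} to the terms of $E_j-E_w$ gives
\begin{equation}\label{eq:div}
 \rt{s_j}\mid E_j.
\end{equation}
In particular $\rt q$ divides $R$ and $t+h$.

\begin{lemma}\label{lem:first}
One has $R\le q/3$ unless $(q,R)=(8,4)$. Moreover $R_w<q$,
$S_2=S'=\Phi(S)$, and $\FF_p(\zeta)=\FF_q$. The number $R_2$ is a power of
$p$, and
\begin{equation}\label{eq:R2}
 R\equiv R_2\pmod{\min\{q,\rt{qq_2}\}}.
\end{equation}
\end{lemma}
\begin{proof}
The integer $3R-q\le5$ is a multiple of $\rt q$. If it is positive, then
$(q,R)=(8,4)$ or $(25,10)$. The second pair has $t=2h/3$, so $t=4$, which
does not divide $5^j+1$.

By \eqref{eq:D},
\[
 \frac{R_ws}{2q}\le D-s+1=2+\frac{(s+1)(R-2)}\tau<\frac s2.
\]
For the last step use $(R-2)/\tau\le(q-6)/(2q+3)$ when $R\le q/3$. When
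$(q,R)=(8,4)$, use $5\mid s+1$, which gives $s\ge64$. Thus $R_w<q$, and
Lemma~\ref{lem:HA} applies.

Let $q'=|\FF_p(\zeta)|$. If $q'<q$, then $q'\mid\rt q\mid t+h<2q'$. So
$t+h=q'$, whence $h=q'-1$ and $t=1$, contrary to $(*)$.

We may now scale $x$ so that $S/S_2$ consists of the translations by $\FF_q$.
Let $A_2$ be the space of reduced polynomials belonging to $S_2/S_3$. Its
nonzero members have degree $1+R_2<q$. Their classes are invariant under
translation by $\FF_q$, because the layer is central. By
Lemma~\ref{lem:poly}, every exponent occurring in $A_2$ has digit sum at most
$2$. So $R_2$ is a power of $p$. Finally
$E_2\equiv R_2-R-q_2R_2\pmod q$ and $\rt{qq_2}\mid q_2R_2$. Now
\eqref{eq:div} gives \eqref{eq:R2}.
\end{proof}

\begin{lemma}[The third break]\label{lem:third}
Suppose $w\ge3$, and suppose that $R_3<2R_2$ or $R_2^2=q$. Then $q_3$ is a
power of $|\FF_p(\zeta^{1+R_3})|$. If $R_3<2R_2$, then $R_3=R_2+p^e$ for some
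$e\ge0$. If $R_2^2=q$, then $R_3$ is $2R_2$ or a power of $p$.
\end{lemma}
\begin{proof}
The group $K=S_2/S_4$ is the derived group of $S/S_4$ and lies in its second
centre. So it is abelian. We claim that it is elementary abelian. If
$R_3<2R_2$, this holds because a character of order $p^2$ would have break at
least $p(1+R_2)$.

Suppose $R_2=r$ and $q=r^2$. The $(r-1)$st power $\sigma$ of a generator of
$C_h$ acts on the first layer as a scalar different from $1$, and trivially
on the second. If it acts trivially on the third, it centralizes $K$. Then so
does $S=[S,\sigma]$, and $K$ is generated by central commutators of order
dividing $p$. Otherwise $\sigma$ has no nonzero fixed vector on the third
layer, and the $p$th power map from the second layer to the third vanishes.
This proves the claim.

Let $A_3\supset A_2$ be the space of reduced polynomials belonging to $K$.
The coefficient of $x^{1+R_3}$ embeds $A_3/A_2$ in $\kk$ as a vector space
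over $\FF_p(\zeta^{1+R_3})$. This gives the assertion on $q_3$.

Take $f\in A_3\setminus A_2$. Every difference $f(x+\alpha)-f(x)$ with
$\alpha\in\FF_q$ reduces into $A_2$. By Lemma~\ref{lem:poly}, $1+R_3$ has
digit sum at most $3$. If $R_3$ is not a power of $p$, then
$R_3=p^e+p^{e'}$ with $e\le e'$, and $x^{1+p^{e'}}$ occurs in $A_2$. Hence
$p^{e'}\le R_2<R_3\le2p^{e'}$, and $p^{e'}=R_2$.

Suppose finally that $R_2^2=q$ and $p^e<R_2$. Lemma~\ref{lem:poly}, with the
term $R_2$ removed, shows that $x^{1+p^e}$ occurs in a member of $A_2$. A
second application, with $m'=1$, shows that the class of this member is not
translation invariant. This is a contradiction.
\end{proof}

We need two arithmetic facts. The first is the usual formula for
$\gcd(p^e+1,p^n-1)$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $\sqrt q<p^e<q$ and $\gcd(1+p^e,q-1)>2$, then this gcd is $Q+1$,
where $Q$ is a power of $p$, $q=Q^{2l}$, and $p^e=Q^{l'}$ with $l'$ odd and
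$l'>l\ge2$.
\item If $p=2$, then $h\nmid9$. Otherwise $(*)$ would give $t=7$, and
$7\nmid2^j+1$.
\end{enumerate}

\subsection{The Hermitian type}
\begin{proposition}\label{prop:herm}
If $R_2^2=q$, then the ramification is of Hermitian type.
\end{proposition}
\begin{proof}
Put $r=R_2$ and $R=\xi r$, so that $\xi$ is an integer with $1\le\xi<r$. Then
$\delta_2=(q+r)(R-r-1)$. Put $q'=|\FF_p(\zeta^{1+r})|$. Both $r$ and $q_2$
are powers of $q'$.

Suppose $\xi=1$. Then $b$ divides $\gcd(r^2-1,r-2)=\gcd(3,r+1)$, which is
prime to $r-1$. Hence $\zeta^{1+r}$ generates $\FF_r^\times$, and $q_2\ge r$.
Since $E_2=(q+r)(r-q_2)\ge0$, we get $q_2=r$ and $w=2$, as required.

Suppose $\xi\ge2$. Then $\delta_2>0$, so $w\ge3$, and $r\mid R_3$ by
Lemma~\ref{lem:third}. By \eqref{eq:E}, $E_3\equiv E_2\equiv r-R\pmod{rq'}$.
Put $q''=|\FF_p(\zeta^{1+R_3})|$. Then \eqref{eq:div} gives
\[
 \xi\equiv1\pmod{\min\{q',\rt{q'q''}\}}.
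\]

Assume first $q''\ge q'$, so that $\xi\equiv1\pmod{q'}$. Since
$h\mid(r+1)(q'-1)$, the number $b_0=(r-1)/(q'-1)$ divides $b$, and hence
$R-2$. Thus $\xi\equiv2\pmod{b_0}$, and so $\xi\equiv r+1\pmod{q'b_0}$. As
$q'b_0\ge r$, this contradicts $2\le\xi<r$.

Hence $q''<q'$. It follows that $\xi\equiv1\pmod{pq''}$ and
$r\ge\rt{q''^3}$. Put $\eta=\gcd(1+R_3,q-1)$ and $L=(q''-1)\eta$, a multiple
of $h$. The positive integer $z=L(t+h)/(hr)$ satisfies $z(q-1)=L(2r-\xi)$.
Therefore
\[
 z\equiv L\pmod{pq''},\qquad z<2L/r<L.
\]
In particular $L>pq''$ and $\eta>p$. If $p$ is odd and $R_3=2r$, then
$\eta\mid3$, which is impossible. So $R_3$ is a power of $p$. By (A),
$\eta=Q+1$ and $r\ge Q^2$, and $z\equiv q''-1-Q\pmod{pq''}$.

If $Q\ge q''$, then $z\ge q''-1$, so $2(Q+1)>Q^2$. Thus $Q=q''=2$, contrary
to $L>pq''$. If $Q<q''$, then $z\ge q''-1-Q$ and $Q\le q''/2$. So
\[
 \rt{q''^3}\le r<\frac{2(q''-1)(q''+2)}{q''-2}.
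\]
Since $q''$ is not prime, this forces $q''=4$ and $Q=2$. Then $h\mid9$,
contrary to (B).
\end{proof}

\subsection{The Suzuki and Ree types}
\begin{lemma}\label{lem:subfield}
If $R_2^2>q$, then $q_2$ is a power of $q$ and $R=R_2$.
\end{lemma}
\begin{proof}
Put $q'=|\FF_p(\zeta^{1+R_2})|$. By \eqref{eq:R2} it suffices to prove
$q'=q$. Suppose instead that $q'^2\le q$. By \eqref{eq:R2},
$M=\min\{R_2,\rt{qq'}\}$ divides $R$, and hence $t+h$. Also $M\ge pq'$. Put
\[
 \eta=\gcd\Bigl(1+R_2,\frac{q-1}{q'-1}\Bigr),
\]
so that $h\mid(q'-1)\eta$. For every positive multiple $L$ of $h$,
\begin{equation}\label{eq:interval}
 \text{$L(t+h)/h$ is a multiple of $M$ in the interval $[5L/3,2L)$.}
\end{equation}
This excludes $\eta=1$. If $\eta=2$, then $p$ is odd, and
\eqref{eq:interval} forces $p=3$, $q'=9$ and $(t+h)/h=27/16$. Then
$11\mid t$, whereas $11\nmid3^j+1$.

So (A) applies. We have $\eta\mid Q+1$, $q=r^2$ with $r=Q^l$, and
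$R_2\ge rQ$. Take $L=(q'-1)(Q+1)$.

Suppose $q'=r$. Then $\eta\mid r+1$, so $l$ is odd and $l'\ge l+2$. Hence
$r\rt{Q^3}\mid M$, and $\rt{Q^3}<2(Q+1)$. Thus $Q=2$ and $r\ge8$, or $Q=4$
and $r\ge64$. In both cases $[5L/3,2L)$ lies strictly between $r\rt{Q^3}$ and
$2r\rt{Q^3}$, a contradiction.

Therefore $q'<r$, and $r\ge\rt{q'^3}$. Put $u=\rt{q'}$. Then
\eqref{eq:interval} gives
\[
 2(q'-1)(Q+1)>M\ge r\min\{Q,u\}.
\]
If $Q\le u$, then $3(q'-1)>r\ge\rt{q'^3}$. So $q'=4$, $r=8$ and $Q=2$,
contrary to (B). If $Q>u$, then $Q\ge4$ and
$(r/Q^2)(Q/u)(u^2/q')<5/2$. Hence $r=Q^2$, $Q=2u$ and $q'=u^2$. Now
$q=16q'^2$ is a power of $q'$, so $q'=4$ or $16$. Respectively $h\mid15$ and
$M\ge32$, or $h\mid45$ and $M\ge256$. Both contradict $M\mid t+h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By the two preceding results we may assume that $R=R_2$, that $c=R^2/q\ge p$,
and that $q_2$ is a power of $q$. Then $b\mid c-4$ and
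\[
 \delta_2=q(c-2)-R,\qquad E_2=q(q_2-1)(c-2)-R(q_2-q).
\]
If $c=2$, then $E_2\ge0$ gives $q_2=q$ and $w=2$. This is the Suzuki type. If
$c=4$, then $q=r^2$ with $r\ge8$ a power of $2$, and $t/h=(r-1)/(r+1)$. This
is impossible, because $r-1$ divides no number $2^j+1$.

In the remaining cases $\delta_2>0$, so $w\ge3$. If $q_2\ge q^2$, then
\eqref{eq:div} gives $\rt q\mid c-2$, which is false. So $q_2=q$ and
\[
 E_3/q=(q-1)(c-2)+(q_3-1)\bigl(\delta_2-\tau(R_3-R)\bigr).
\]
From $E_3\ge0$ we get $\tau(R_3-R)<2R^2$. Since $\tau>2R$, this gives
$R_3<2R$. By Lemma~\ref{lem:third} and \eqref{eq:div}, $R_3=R+p^e$ with
\begin{equation}\label{eq:three}
 p^e\equiv c-2\pmod{\min\{R,\rt{q_3}\}},\qquad
 q-1\mid(R-2)(1+R_3)(q_3-1).
\end{equation}

Let $p$ be odd. Then \eqref{eq:three} gives $e=0$, $p=3$ and
$q-1\mid(c-4)(q_3-1)$. If $c\ge9$, then $c\le q/9$ forces $q_3\ge27$, and
\eqref{eq:three} fails modulo $9$. So $c=3$ and $q_3\ge q$. Now
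$E_3=q(q-q_3)$, whence $q_3=q$ and $w=3$. This is the Ree type.

It remains to exclude $p=2$ with $c\ge8$. Put $u=q/R\ge4$, so that
$R=cu\ge32$. Since $2^e\not\equiv6\pmod8$, we have $q_3\le16$. Multiplying by
$u$ in \eqref{eq:three} gives
\[
 q-1\mid(q_3-1)(2u-1)(1+2^e+R).
\]

Suppose $q_3=8$ or $16$. Then $e=1$, and the divisibility becomes
$(q_3-1)(R-6u+1)=z(q-1)$ with $0<z<4$. Reduction modulo $8$ gives $z=1$, so
$(q_3-1)u(c-6)=q-q_3$. Comparing powers of $2$ gives $2u=q_3$. Then $3c=40$
or $7c=88$, which is absurd.

Suppose $q_3\le4$. Then $3(2u-1)(1+2^e+R)=z(q-1)$ with $z$ odd. Since
$2^e\le R/2$, we have $5<z<9$, so $z=7$. Reduction modulo $8$ gives $2^e=4$.
The left side is then $6q-3R+30u-15<7(q-1)$, a contradiction.
\end{proof}

\section{The simple quotient}\label{sec:simple}
We continue to assume $(*)$. With $H$ and $d$ as in Section~\ref{sec:two},
put $h'=h/d$ and $t'=t/d$. The product $bd$ divides $\gcd(q-1,R-2)$. This is
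$\gcd(3,r+1)$ in the Hermitian type and $1$ otherwise. Hence $C_{h'}$ acts
faithfully and irreducibly on $S/\Phi(S)$, and $H$ is perfect. By
\eqref{eq:large},
\begin{equation}\label{eq:order}
 |H|<\frac3{14b^2d}\Bigl(\frac{s(q-1)\tau}{R-2}\Bigr)^2<s^4.
\end{equation}
Let $m_0$ be $r(r-1)$, $R(q-1)/2$ or $q(q-1)$ in the Hermitian, Suzuki and
Ree types, respectively.

\begin{lemma}\label{lem:degree}
A faithful representation of $S\rtimes C_{h'}$ in characteristic different
from $p$ has degree at least $m_0$.
\end{lemma}
\begin{proof}
The last lower break is $r+1$, $R+1$ or $q+R+1$. In each case $C_{h'}$
permutes the nontrivial characters of the central subgroup $S_w$
transitively. An irreducible character $\rho$ of $S$ lying over one of them
has $\rho(1)\beta_w\in\mathbb Z$. So $\rho(1)$ is at least $r$, $R/2$ or $q$.
\end{proof}

Let $T=H/N$ be any simple quotient of $H$, and put $Y=X/N$.

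\begin{lemma}\label{lem:free}
The group $N$ acts freely on $X$. Moreover $|T|\ge s(s+1)h'$, with equality
exactly when $(Y,S)$ is a Katz--Gabber pair.
\end{lemma}
\begin{proof}
Both short orbits have more than $2g-2$ points. If $N$ does not act freely,
it is ramified along one of them, and Hurwitz shows that $Y$ is rational. The
image of $S$ in $T\le\PGL_2(\kk)$ is then nontrivial and elementary abelian,
so it is $S/\Phi(S)$. Hurwitz for $T$ gives, for some $\bar t\le t'<h'$,
\[
 -\frac2{|T|}=\frac{q-2}{qh'}-\frac1{\bar t}<-\frac2{qh'}.
\]
This is absurd, since $T$ has a subgroup of order $qh'$.

So $T$ has the same ramification data as $H$, and
$|T|=sh'\lambda(2g(Y)-2)$. By \eqref{eq:S},
$2g(Y)-2\ge D-s-1=(s+1)/\lambda$, with equality exactly for a Katz--Gabber
pair.
\end{proof}

\begin{proposition}\label{prop:T}
According to the type, $T$ is $\PSU_3(r)$, $\Sz(q)$ or ${}^2G_2(q)$.
Moreover $(Y,S)$ is a Katz--Gabber pair.
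\end{proposition}
\begin{proof}
The group $T$ contains $S\rtimes C_{h'}$ and $C_{t'}$. Since $S$ is neither
abelian nor dihedral, $T$ is not of type $\PSL_2$.

For the four smallest parameters, \eqref{eq:order} and the table of orders in
\cite{Atlas} leave only the following groups besides the asserted one.
\[
\begin{array}{cccl}
\toprule
&\text{divisor of }|T|&\text{bound for }|T|&\text{other candidates}\\ \midrule
r=3&1512&4.9\cdot10^5&A_9\\
r=4&12480&8.4\cdot10^6&\operatorname{PSp}_4(5),\ \PSL_4(3)\\
r=5&7000&9.5\cdot10^7&HS\\
q=8&2240&2.7\cdot10^5&A_8,\ \PSL_3(4),\ A_9\\ \bottomrule
\end{array}
\]
In the first row, $A_9$ has no element of order $8$. In the second, the
groups have faithful representations of degrees $5$ and $6$ in odd
characteristic, whereas $m_0=12$. In the third, $HS$ has no element of order
$24$; so $bd=3$, and \eqref{eq:order} gives $|T|<3.2\cdot10^7<|HS|$. In the
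fourth, Lemma~\ref{lem:free} excludes the two groups of order $20160$, and
Lemma~\ref{lem:degree} excludes $A_9$.

For all other parameters $2^{m_0-3}>s^4$. Suppose that $T$ is alternating, or
of Lie type in characteristic different from $p$; we count the Tits group as
sporadic. The deleted permutation module, respectively the adjoint module, is
faithful of some degree $m$ with $|T|>2^{m-3}$. This contradicts
Lemma~\ref{lem:degree} and \eqref{eq:order}.

Elements of sporadic groups have order at most $119$. So a sporadic $T$
requires $r=7,8,9,11,17$, or $q=32$, or $q=27$. Its order would be divisible,
respectively, by
\[
 7^3\cdot43,\quad2^9\cdot19,\quad73,\quad11^3\cdot37,\quad17^3,\quad
 2^{10}\cdot31,\quad3^9\cdot19.
\]
No sporadic order satisfies one of these conditions together with the
corresponding bound \eqref{eq:order}.

Thus $T$ is of Lie type in characteristic $p$. If $q=32$, then
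$25\cdot31$ divides $|T|<3.8\cdot10^9$, which leaves only $\Sz(32)$.
Otherwise $t'$ has a prime divisor $\pi$ modulo which $p$ has order
$\log_p(s^2)$. In the Hermitian type this is Zsigmondy's theorem. In the
other types it is proved in \cite{Gre}: for odd $n$, the number
$2^n-2^{(n+1)/2}+1$ is divisible by a primitive prime divisor of $2^{4n}-1$
if $n>5$, and $3^n-3^{(n+1)/2}+1$ by one of $3^{6n}-1$ if $n\ge3$.

If $T$ has relative rank at least two, the order formulas show that $\pi$
divides some $p^j-1$ with $1<p^j\le|T|_p$. Then $|T|>|T|_p^2\ge s^4$,
contrary to \eqref{eq:order}. So $T$ has rank one, and $|T|=s_0(s_0+1)h_0$
with $s_0=|T|_p$ and $h_0\mid s_0^2-1$. The prime $\pi$ makes $s_0$ a power
of $s$, and \eqref{eq:order} gives $s_0=s$. The pair $(s,|S/\Phi(S)|)$ now
identifies $T$.

In every case $|T|=s(s+1)h_0$ with $h_0=(q-1)/\gcd(q-1,R-2)\le h'$.
Lemma~\ref{lem:free} gives the last assertion.
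\end{proof}

\begin{proposition}\label{prop:129}
If $(*)$ holds, then $X$ is curve \textup{(ii)} and $|G|=387072$.
\end{proposition}
\begin{proof}
Since $(X,S)$ is not a Katz--Gabber pair, $N\ne1$. From
$2g-2=|N|(s+1)/\lambda$ and \eqref{eq:large},
\[
 |N|<\frac3{14}\cdot\frac s{s+1}\,h\lambda^2\le q^2.
\]
Let $M=N/N_0$ be a chief factor of $H$.

Suppose $M$ is nonabelian. If its centralizer in $H/N_0$ is nontrivial, then
$M$ is a direct factor, and hence a simple quotient of $H$. This contradicts
Lemma~\ref{lem:free}, as $|M|<q^2$. Otherwise $T$ embeds in
$\operatorname{Out}(M)$. By the Schreier theorem it permutes the simple
factors of $M$ faithfully. Then $|M|\ge60^{m_0}>q^2$, again a contradiction.

So $M$ is elementary abelian. It is not a $p$-group, because $\gamma(Y)=0$.
If $T$ acted trivially on $M$, then $(X/N_0)/S_2\to Y/S_2$ would be an
unramified $M$-cover of a rational curve. Thus $T$ acts faithfully, and
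$2^{m_0}\le|M|<q^2$. This forces $r=3$ and $N=M\cong C_2^6$. Then $G=H$, and
$Y$ is a curve of genus $3$ with $6048>16\cdot3^4$ automorphisms. By
Stichtenoth's theorem \cite[Chapter~11]{HKT}, $Y$ is the Hermitian quartic.
Its maximal unramified elementary abelian $2$-cover has degree $2^6$, so it
is $X$.
\end{proof}

\section{Katz--Gabber pairs}\label{sec:KG}
We drop the assumptions of Section~\ref{sec:two}. We keep $G=\Aut(X)$ and
$|G|\ge\frac{56}3g^2$, and suppose that $(X,S)$ is a Katz--Gabber pair. We
use three known results.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item The curves $v^p-v=xA(x)+cx$, with $A$ additive, are supersingular
\cite{GV}. Let $f$ be reduced, with class invariant under more than
$\deg f-1$ translations. If $v^p-v=f(x)$ has genus at least $2$, it is
isomorphic to a curve of this form; see \cite{LM} and
\cite[Proposition~2.5]{MR}.
\item A finite doubly transitive group with cyclic two-point stabilizers and
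no regular normal subgroup is of type $\PSL_2$, $\PGL_2$, $\PSU_3$, $\PGU_3$,
$\Sz$ or ${}^2G_2$, in its natural action \cite{KOS}.
\item Let $Y_0$ be the Hermitian, Suzuki or Ree curve over $\FF_q$, with
standard coordinate $x$, and let $R$ be as in Theorem~\ref{thm:local}. The
cover $v^{q+1-R}=x^q-x$ of $Y_0$ is maximal over a finite field, hence
supersingular \cite{GK09,Ska}.
\end{enumerate}

\begin{proposition}\label{prop:fixed}
If $G=B$, then $X$ is supersingular.
\end{proposition}
\begin{proof}
Put $K=S_P^{(2)}$, $k=|K|>1$ and $q=s/k$. The curve $X/K$ is rational. Let
$1+R$ be the least lower break exceeding $1$. Then $2g\ge R(k-1)$ and
$h\le(1+R)(k-1)$, while
\begin{equation}\label{eq:fixed}
 qkh\ge\tfrac{14}3(2g)^2.
\end{equation}
These inequalities force $q>R$. Hence $i_1=1$, $h<q$, $R=R_2$ and $q\le R^2$.
Now \eqref{eq:fixed} gives $h\ge\frac{14}3(k-1)^2/k>k$. Since
$2g\ge R_wk/2$, it also gives $R_w<q$. So $K=S'$ by Lemma~\ref{lem:HA}.

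Suppose $[S,K]\ne1$. Commutation maps $S/K\otimes K/[S,K]$ onto
$[S,K]/[S,[S,K]]$. So a generator of $C_h$ has eigenvalues $\omega$ and
$\omega\zeta^{p^i}$ on these two successive elementary abelian factors of
$K$. Then $h$ is at most the product of the orders of these eigenvalues,
which is less than $k$. This is a contradiction.

Thus $K$ is central and elementary abelian. The Jacobian of $X$ is isogenous
to a product of Jacobians of curves $v^p-v=f(x)$, where $\deg f-1<q$ and the
class of $f$ is invariant under $q$ translations. These curves are
supersingular by (K1), or, in genus one, because they have $p$-rank zero.
\end{proof}

\begin{proposition}\label{prop:moving}
If $G\ne B$, then $X$ is supersingular.
\end{proposition}
\begin{proof}
\emph{Step 1: double transitivity.} Here $|\Delta|\ge s+1$ and
$2g-2=D-s-1$. If $\varepsilon\ge1$, then \eqref{eq:G} gives $|\Delta|<1$. So
\eqref{eq:lambda} applies, and it gives $|\Delta|\le1+s/\ell$. Hence
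\begin{equation}\label{eq:double}
 |\Delta|=s+1,\qquad t\mid s+1,\qquad 2g-2=(s+1)(h/t-1).
\end{equation}
Thus $G$ is doubly transitive on $\Delta$, and we may take $C_h$ to be the
stabilizer of two points $P,P'$.

Let $Z\le C_h$ be the kernel of this action, and $m$ its order. It is
centralized by all conjugates of $B$, so it is central. Use bars for the
action of $G/Z$ on $\bar X=X/Z$. The curve $X$ is the cover $v^m=z$ of
$\bar X$, where $z$ is a coordinate on $\bar X/S$ with its pole under $P$ and
its zero under $P'$. The function $v$ has orders $-s$ and $1$ at $P$ and
$P'$, and $Z$ has the same tangent character at both points. So $m\mid s+1$.

If $\bar g=0$, Dickson's list of finite subgroups of $\PGL_2(\kk)$ allows us
to take $z=x^s-x$. Then $X$ is covered by a Hermitian curve. If $\bar g=1$,
then $p\le3$, $\bar h\le4$ and $2g-2=(m-1)(s+1)$. So
$\frac{14}3(m-1)^2<4m$, which gives $m=2$ and $s=3$. Then $X$ has an equation
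$x^3-x=c_1v^4+c_2v^2$, and (K1) applies.

\emph{Step 2: the group and its breaks.} Assume $\bar g\ge2$. Since
$g\ge m(\bar g-1)+1\ge\sqrt m\,\bar g$, we have
$|\bar G|\ge\frac{56}3\bar g^2$. Also \eqref{eq:double} holds for $\bar G$.
Therefore
\begin{equation}\label{eq:tbar}
 0<(\bar h/\bar t-1)^2<\tfrac3{14}\bar h,
\end{equation}
and in particular $\bar h\ge3$. A regular normal subgroup of $\bar G$ would
give a proper quotient of $\bar X$ of genus at least $\bar g$, by
\eqref{eq:S}. So (K2) applies, and $\bar h\ge3$ excludes ${}^2G_2(3)$.

Let $Y_0$ be the corresponding projective line, or Hermitian, Suzuki or Ree
curve, over $\FF_q$, where $q=p^n=|S/S'|$. It is an $S$-cover of the line
with coordinate $x^q-x$. In the last three cases its breaks are those of
Theorem~\ref{thm:local}. Write $\bar h=(q-1)/b$. The chief factors of
$\bar B$ inside $S$ are the layers of $Y_0$. Up to Frobenius twists, the
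complement in $\FF_q^\times$ acts on those after the first by $\kappa$th
powers. Here $\kappa=r+1$ in the unitary case, $\kappa=R+1$ in the Suzuki
case, and $\kappa=R+1,R+2$ in the Ree case.

Let $\beta$ be the largest upper break of $S$ on $\bar X$. The last
ramification group is normal in $\bar B$. So it has order at least $q_*$,
where $q_*=r$ in the unitary case and $q_*=q$ otherwise. By \eqref{eq:D},
\begin{equation}\label{eq:beta}
 (\beta-1)s(1-1/q_*)\le2\bar g\le\sqrt{\tfrac3{14}s(s+1)\bar h}.
\end{equation}
It follows that every positive integer $j\le\beta$ prime to $p$ satisfies
\begin{equation}\label{eq:j}
 \begin{gathered}
 j<(r+1)/b\ \text{ (unitary)},\qquad j<q/R\ \text{ (Suzuki, Ree)},\\
 p^{\lfloor n/2\rfloor}j\le\bar h\ \text{ if }\gcd(j,\bar h)=1
 \ \text{ (all cases)}.
 \end{gathered}
\end{equation}
This is a direct substitution in \eqref{eq:beta}, except for $b=3$ and
$r=5,8,11$. There \eqref{eq:tbar} and $\bar t\mid s+1$ give
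$\bar t\ge6,9,12$. Hence $2\bar g\le44,686,3110$, and $\beta<2,3,4$,
respectively.

\emph{Step 3: identification of $\bar X$.} The reduced polynomials of the
cover $\bar X/S'\to\bar X/S$ form a faithful simple module for the group $C$
of multiplications of $z$ by $\bar h$th roots of unity. If $z^j$ occurs in
this module, its coefficient embeds the module in $\kk$. So
$\gcd(j,\bar h)=1$. Two such exponents, suitably ordered, satisfy
$j'\equiv p^lj\pmod{\bar h}$ with $0\le l\le n/2$. By \eqref{eq:j} they are
equal. Hence $\bar X/S'$ is given by $x^q-x=cz^i$ for one exponent
$i\le\beta$.

We compare $\bar X$ with the pullback of $Y_0$ under $x^q-x=cz^i$. They give
surjections $\varphi,\varphi_0:\pi_1(\mathbb A^1,0)\rtimes C\to\bar B$ that
carry $C$ onto the complement. Modulo $S'$ these differ by a semilinear map
of $\FF_q$. Such a map lifts to a product of diagonal and field automorphisms
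of $\bar B$. So we may assume that $\varphi$ and $\varphi_0$ agree modulo
$S'$.

Suppose they differ, and consider the first layer of $Y_0$ on which they do.
Their difference is a nonzero $C$-equivariant homomorphism from
$\pi_1(\mathbb A^1,0)$ to that layer. Its break $j$ is an integer prime to
$p$, with $j\equiv p^li\kappa\pmod{\bar h}$ for some $l$. The break of
$\varphi_0$ on this layer is not an integer, because $p\nmid i$. Hence
$j\le\beta$.

In the unitary case $(r+1)/b$ divides $j$, contrary to \eqref{eq:j}. In the
Suzuki and Ree cases $i<q/R$. So $i\kappa<q$ has nonzero base-$p$ digits in
positions $0$ and $(n+1)/2$. Every cyclic shift of its $n$ digits is then at
least $p^{(n-1)/2}=q/R$, again contrary to \eqref{eq:j}. Therefore
$\varphi=\varphi_0$, and $X$ is the cover $cv^{mi}=x^q-x$ of $Y_0$. The
Galois group of this cover lies in $G=\Aut(X)$ and fixes $\Delta$ pointwise.
So $i=1$ and $\bar X=Y_0$. In particular $Y_0$ is not the line.

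\emph{Step 4: the degree $m$.} In the Suzuki and Ree cases the Schur
multiplier of $\bar G$ is a $p$-group, so $G=Z\times\bar G$. The tame cover
$X/\bar G\to X/G$ has at most two branch points, and so is totally ramified.
Thus $m$ divides $t=q+1-R$.

In the unitary case take $\sigma\in G$ with $\sigma P=P'$. The function
$\sigma(v)/v$ on $\bar X$ shows that $(s+1)/m$ annihilates the class of
$\bar P-\bar P'$. This class has order $r+1$, since $r+1$ annihilates it and
the least positive non-gap at $\bar P$ is $r$. So $m\mid r^2-r+1$.

In each case $X$ is a quotient of the curve in (K3).
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not supersingular and that $G=\Aut(X)$ has order at least
$\frac{56}3g^2$. By Propositions~\ref{prop:fixed} and~\ref{prop:moving}, no
wild point gives a Katz--Gabber pair. If $\mu>42$, then
Propositions~\ref{prop:small} and~\ref{prop:129} give case (iii) or (ii),
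with the stated order.

Let $\mu\le42$. Then $g\le3$ by \eqref{eq:large}. The only curves of genus
$2$ with more than $48$ automorphisms are $v^2=x^5-x$ for $p=5$ and
$v^2+v=x^5$ for $p=2$ \cite{Igu}. Both are supersingular. So $g=3$ and
$|G|=168$.

Let $C\le G$ have order $7$. If $p=7$, Hurwitz shows that $(X,C)$ is a
Katz--Gabber pair. So $p\ne7$, and $X\to X/C\cong\PP^1$ has three branch
points. Thus $X$ is the Klein quartic $v^7=x^2(x-1)$ or the hyperelliptic
curve $v^7=x(x-1)$. In the hyperelliptic case the reduced group has order
$84$, so $C$ is normal in $G$. Then a group of order $24$ would permute the
three branch points faithfully, which is absurd.

The Jacobian of the Klein quartic is isogenous to the cube of an elliptic
curve with complex multiplication by $\mathbb Q(\sqrt{-7})$ \cite{Elk}. It is
therefore ordinary for $p\equiv1,2,4\pmod7$ and supersingular for the other
$p\ne7$. This gives case (i), and shows that it occurs.

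It remains to show that curves (ii) and (iii) have positive $p$-rank and at
least $\frac{56}3g^2$ automorphisms. The exact orders then follow from what
we have proved.

Every automorphism of the Hermitian quartic lifts to curve (ii). This gives a
group of order $64\cdot6048>\frac{56}3\cdot129^2$. A subgroup $C_3^2$ fixes a
point and acts on the deck group $C_2^6$. By coprime action, one of its
nontrivial elements centralizes a nontrivial deck transformation. That
element fixes at least two points, so the $3$-rank is positive by
Deuring--Shafarevich.

Curve (iii) covers the elliptic curve $v^2=x^4-x$, which has $j=0$ and is
ordinary in characteristic $7$. In characteristic zero, let $\theta$ be a
primitive seventh root of unity. The Fricke--Macbeath curve is the
$C_2^3$-cover of the line obtained from the square roots of
$\prod_{j\in\{0,1,2,4\}}(x-\theta^{i+j})$, for $i\in\FF_7$, and it admits
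$\PSL_2(8)$ \cite{Mac}. In the coordinate $(x-1)/(\theta-1)$, its branch
points reduce modulo $\theta-1$ to the distinct elements of $\FF_7$. So this
tame cover has good reduction, equal to curve (iii), and $\PSL_2(8)$ acts on
the reduction.

The maps $x\mapsto ux+i$, with $u\in\{1,2,4\}$ and $i\in\FF_7$, also lift to
curve (iii). Their lifts form a group of order $168$, which $\PSL_2(8)$ does
not contain. Hence $|\Aut(X)|\ge1008>\frac{56}3\cdot7^2$.

Finally $1512/7^2=216/7$ is the largest of the three ratios.
\end{proof}

\begin{remark}\label{rem:exponent}
For non-supersingular curves the exponent $2$ cannot be lowered in any
characteristic. Put $m=p^3-1$ and let $q$ be a power of $p$. The curve
$v^q-v=x^m$ has genus $g=(m-1)(q-1)/2$ and at least $mq(q-1)>4g^2/m$
automorphisms. It covers $v^p-v=x^m$, whose Frobenius eigenvalues over
$\FF_{p^3}$ are Gauss sums up to sign. By Stickelberger's theorem one of them
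has slope $1/(3(p-1))<1/2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.
\bibitem{Elk} N. D. Elkies, \emph{The Klein quartic in number theory}, in: The Eightfold Way, MSRI Publ. 35, 1999, 51--101.
\bibitem{GV} G. van der Geer and M. van der Vlugt, \emph{Reed--Muller codes and supersingular curves I}, Compositio Math. 84 (1992), 333--367.
\bibitem{GK09} M. Giulietti and G. Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. 343 (2009), 229--245.
\bibitem{GK10} M. Giulietti and G. Korchm\'aros, \emph{Automorphism groups of algebraic curves with $p$-rank zero}, J. London Math. Soc. 81 (2010), 277--296.
\bibitem{GK19} M. Giulietti and G. Korchm\'aros, \emph{Algebraic curves with many automorphisms}, Adv. Math. 349 (2019), 162--211.
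\bibitem{Gre} M. A. Grechkoseeva, \emph{On primitive prime divisors of the orders of Suzuki--Ree groups}, Algebra Logic 62 (2023); corrected version, arXiv:2504.04729.
\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, 2008.
\bibitem{Igu} J. Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72 (1960), 612--649.
\bibitem{KOS} W. M. Kantor, M. E. O'Nan and G. M. Seitz, \emph{$2$-transitive groups in which the stabilizer of two points is cyclic}, J. Algebra 21 (1972), 17--50.
\bibitem{Katz} N. M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986), 69--106.
\bibitem{Kaz} A. Kazemifard, \emph{Sharp bounds for solvable automorphism groups of curves in odd characteristic}, arXiv:2612.21070.
\bibitem{KT} G. Korchm\'aros and M. Timpanella, \emph{Nakajima's bound for ordinary curves is not asymptotically sharp}, arXiv:2612.29657.
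\bibitem{LM} C. Lehr and M. Matignon, \emph{Automorphism groups for $p$-cyclic covers of the affine line}, Compositio Math. 141 (2005), 1213--1237.
\bibitem{Mac} A. M. Macbeath, \emph{On a curve of genus $7$}, Proc. London Math. Soc. 15 (1965), 527--542.
\bibitem{MR} M. Matignon and M. Rocher, \emph{Smooth curves having a large automorphism $p$-group in characteristic $p>0$}, Algebra Number Theory 2 (2008), 887--926.
\bibitem{Mon} M. Montanucci, \emph{On algebraic curves with many automorphisms in characteristic $p$}, Math. Z. 301 (2022), 3695--3711.
\bibitem{Nak} S. Nakajima, \emph{$p$-ranks and automorphism groups of algebraic curves}, Trans. Amer. Math. Soc. 303 (1987), 595--607.
\bibitem{Ser} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{Ska} D. C. Skabelund, \emph{New maximal curves as ray class fields over Deligne--Lusztig curves}, Proc. Amer. Math. Soc. 146 (2018), 525--540.
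\bibitem{Taf} S. Tafazolian, \emph{A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic}, arXiv:2610.05562.
\bibitem{TafZ} S. Tafazolian, \emph{A classification of zero $p$-rank curves with large automorphism groups in odd characteristic}, arXiv:2609.33185.
\end{thebibliography}
\end{document}
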